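\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\D{\mathcal D}
\def\ot{\otimes}

\begin{document}
\title[]{Jordan maps without idempotents and without bijectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moln\'ar proved that bijections between standard operator algebras which preserve the Jordan product are additive. We show that the same holds on every 2-torsion-free prime ring with zero divisors, and that it holds on a $C^*$-algebra exactly when there is no nonzero commutative ideal. We then drop bijectivity. On a unital $C^*$-algebra, all Jordan multiplicative maps into Jordan rings are additive up to a constant exactly when the algebra has no characters. Such maps are also additive up to a constant on matrix rings over any unital ring containing $1/2$ and on stable $C^*$-algebras. The criterion in terms of characters fails for Banach algebras.
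\end{abstract}
\maketitle

\section{Introduction and statement of the results}

How much of the addition of a ring can be recovered from a product alone? For the associative product the question goes back to Rickart \cite{Rickart}; see also \cite{Stephenson}. The best known answer is due to Martindale \cite{Martindale}: multiplicative bijections are additive on a prime ring with a nontrivial idempotent. This paper is about the corresponding question for the Jordan product.

Let $R$ be an associative ring and let $K$ be a \emph{nonassociative ring}, that is, an abelian group with a biadditive product. We consider maps $\phi:R\to K$ satisfying
\begin{equation}\label{E:one}
\phi(ab+ba)=\phi(a)\cdot\phi(b)\qquad(a,b\in R).
\end{equation}
If $R$ is an algebra over $\Z[1/2]$, we write $a\circ b=(ab+ba)/2$ and call $\phi$ \emph{Jordan multiplicative} if
\begin{equation}\label{E:two}
\phi(a\circ b)=\phi(a)\cdot\phi(b)\qquad(a,b\in R).
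\end{equation}
For such $R$ the two equations are interchangeable, because $\phi$ solves \eqref{E:two} if and only if $a\mapsto\phi(2a)$ solves \eqref{E:one} (cf.\ \cite{GT}). The classical case is that of an associative algebra $K$ with the product $xy+yx$ or $x\circ y$.

Hakeda \cite{Hakeda} and Hakeda and Sait\^o \cite{HS} studied adjoint-preserving Jordan multiplicative bijections on operator algebras. In \cite{HS} it is asked whether such a map on a unital $C^*$-algebra must be additive. The answer given there is negative for $\C$ and positive for algebras with a system of $n\times n$ matrix units, $n\ge2$. Moln\'ar \cite[Theorem 1]{Molnar} proved that Jordan multiplicative bijections between standard operator algebras on Banach spaces of dimension at least 2 are additive, and deduced their form. Lu \cite{Lu1} settled the case of the product $ab+ba$. Later Lu \cite{Lu2} and Ji \cite{Ji} treated associative and Jordan algebras with suitable idempotents.

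Bijectivity has recently been removed for matrices over a field $F$ of characteristic not 2. Gogi\'c and Toma\v sevi\'c \cite{GT} described all Jordan multiplicative self-maps of $M_n(F)$, $n\geq 2$. Gogi\'c, Kazalicki and Toma\v sevi\'c \cite{GKT} then proved that every Jordan multiplicative map from $M_n(F)$ into a 2-torsion-free Jordan ring is additive up to a constant.

All of these results depend on idempotents. Our first theorem shows that for bijections they are not needed.

\begin{theorem}\label{T:bij}
Let $R$ be a 2-torsion-free semiprime ring in which every nonzero ideal contains a nonzero element of square zero. Then every bijection of $R$ onto a nonassociative ring which satisfies \eqref{E:one} is additive. In particular, this holds for every 2-torsion-free prime ring which is not a domain.
\end{theorem}

A standard operator algebra on a space of dimension at least 2 is prime and is not a domain. So Theorem~\ref{T:bij} contains the additivity theorems of \cite{Molnar} and \cite{Lu1}. It also covers rings with no nonzero idempotent at all, such as $M_2(z\C[z])$. For $C^*$-algebras its hypothesis is necessary as well, and we obtain a complete answer to the question of Hakeda and Sait\^o.

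\begin{theorem}\label{T:cbij}
Let $A$ be a $C^*$-algebra, unital or not.
\begin{itemize}
\item[(i)] If $A$ has no nonzero commutative ideal, then every Jordan multiplicative bijection of $A$ onto a nonassociative ring is additive.
\item[(ii)] Otherwise there is an adjoint-preserving Jordan multiplicative bijection of $A$ onto $(A,\circ)$ which is not additive.
\end{itemize}
\end{theorem}

We turn to maps which need be neither injective nor surjective. Now the target has to satisfy an identity. By a \emph{Jordan ring} we mean a commutative nonassociative ring in which
\begin{equation}\label{E:jordan}
((\alpha\beta)\gamma)\xi+((\alpha\xi)\gamma)\beta+((\beta\xi)\gamma)\alpha
=(\alpha\beta)(\gamma\xi)+(\alpha\xi)(\gamma\beta)+(\beta\xi)(\gamma\alpha).
\end{equation}
This is the linearized Jordan identity. It holds in every 2-torsion-free Jordan ring in the usual sense, and in every associative ring with the product $xy+yx$.

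Call a $\Z[1/2]$-algebra $R$ \emph{Jordan rigid} if $\phi-\phi(0)$ is additive for every Jordan multiplicative map $\phi$ from $R$ into a Jordan ring. Put $e=\phi(0)$. Since $e\cdot\phi(r)=e$ for all $r$, the element $e$ is an idempotent, and $\psi=\phi-e$ is Jordan multiplicative with $e\cdot\psi(R)=0$. So on a Jordan rigid algebra the solutions of \eqref{E:two} are exactly the sums of a Jordan homomorphism and a constant idempotent annihilating its range.

A ring $D$ \emph{has local units} if for each finite set $F\subset D$ there is $t\in D$ with $td=dt=d$ for all $d\in F$. We do not require $t$ to be idempotent. A \emph{block} of $R$ is a subring $\D$ such that $\D R\D\subset\D$ and $\D\cong M_2(D)$ for some ring $D$ with local units.

\begin{theorem}\label{T:block}
Let $R$ be a unital ring in which $2$ is invertible, and let $I$ be the ideal generated by all blocks of $R$. If $\phi$ is a Jordan multiplicative map from $R$ into a Jordan ring, then
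\[
\phi(r+v+w)-\phi(r+v)-\phi(r+w)+\phi(r)=0\qquad(r\in R,\ v,w\in I).
\]
In particular, $R$ is Jordan rigid if $I=R$.
\end{theorem}

Let $S$ be any unital ring containing $1/2$ and let $n\ge2$. The upper left $2\times2$ corner of $M_n(S)$ is a block which generates $M_n(S)$ as an ideal. Hence $M_n(S)$ is Jordan rigid. For a field $S$ this is the additivity theorem of \cite{GKT}. It also shows that $B(X)$ is Jordan rigid whenever the Banach space $X$ is isomorphic to $Y^n$ for some $Y$ and some $n\ge2$. On an arbitrary unital standard operator algebra with $\dim X>1$, the corner of a rank-2 idempotent is a block. So every Jordan multiplicative map into a Jordan ring is affine on each coset of the ideal of finite rank operators.

The reason for allowing local units is that every square-zero element of a $C^*$-algebra gives rise to a block. This leads to our main result.

\begin{theorem}\label{T:main}
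A unital $C^*$-algebra is Jordan rigid if and only if it has no characters.
\end{theorem}

Thus every simple unital $C^*$-algebra other than $\C$ is Jordan rigid. This includes algebras with no nontrivial idempotent, such as the Jiang--Su algebra and the reduced $C^*$-algebra of the free group on two generators. Without a unit we can prove the following.

\begin{theorem}\label{T:stable}
For every $C^*$-algebra $B$, the algebra $M_2(B)$ is Jordan rigid. In particular, every stable $C^*$-algebra is Jordan rigid, including the compact operators on an infinite dimensional Hilbert space.
\end{theorem}

We do not know which nonunital $C^*$-algebras are Jordan rigid. It is necessary that $A$ be generated algebraically, as an ideal, by its commutators. Otherwise the quotient map $\pi$ modulo that ideal yields the nonadditive solution $a\mapsto\pi(a)^2$. We leave open whether this condition is sufficient.

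Finally, we comment on the limits of these results. Zero divisors cannot be dispensed with in Theorem~\ref{T:bij}, even for simple noncommutative rings. In the complex Weyl algebra we have $\deg(ab+ba)=\deg a+\deg b$ for $a,b\neq0$, since the associated graded ring is a polynomial ring. So $a\mapsto2^{\deg a}a$, $0\mapsto 0$, is a nonadditive bijection preserving $ab+ba$. It is also natural to expect Theorem~\ref{T:main} to extend to Banach algebras, but it does not.

\begin{proposition}\label{P:banach}
There is a unital complex Banach algebra without characters in which $f\circ g\ne0$ whenever $f,g\ne0$. The function which equals $0$ at $0$ and $1$ elsewhere is Jordan multiplicative on it, so the algebra is not Jordan rigid.
\end{proposition}

\section{Proofs}

We start with bijections. As in \cite{Rickart} and \cite{Martindale}, we pull the addition of $K$ back to $R$ and test it against annihilators. The role of the Peirce spaces is played by the sets $xR$, $Rx$ and $xRx$ with $x^2=0$.

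\begin{proof}[Proof of Theorem~\ref{T:bij}]
We use two standard facts about a 2-torsion-free semiprime ring. The first is Herstein's theorem that every nonzero Jordan ideal contains a nonzero ideal \cite[Theorem 1.1]{Herstein}. The second is that if $urv+vru=0$ for all $r$, then $uRv=vRu=0$. Indeed, for all $r,s$ we have
\[
urvsurv=-v(rus)urv=ur(usv)rv=-urvsurv,
\]
so $(urv)R(urv)=0$.

If $\phi(z)=0$, then $\phi(0)=\phi(z0+0z)=0\cdot\phi(0)=0$. Put $V_ra=ra+ar$ and
\[
\partial(a,b)=\phi^{-1}(\phi(a)+\phi(b))-a-b.
\]
We have to show that $\partial=0$. From $\phi(0)=0$ and \eqref{E:one} we get
\begin{equation}\label{E:def}
\partial(a,0)=\partial(0,b)=0,\qquad V_r\partial(a,b)=\partial(V_ra,V_rb).
\end{equation}
Hence a product of operators $V_r$ which annihilates $a$ or $b$ also annihilates $\partial(a,b)$.

Let $x^2=0$, let $a,b\in R$, and put $d=\partial(xa,bx)$. The operator $V_x^2:y\mapsto2xyx$ annihilates $xa$, so $xdx=0$. For every $r\in R$ the operator $V_xV_{xr}$ annihilates $bx$. Therefore
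\[
0=V_xV_{xr}d=xdxr+xrdx+dxrx=xr(dx)+(dx)rx.
\]
It follows that $xRdx=0$. Then $(dx)R(dx)=0$, and so $dx=0$. Symmetrically, $V_xV_{rx}$ annihilates $xa$, which gives $xr(xd)+(xd)rx=0$ and $xd=0$. Thus $V_xd=0$. By \eqref{E:def} this says that
\[
\partial(xax,xbx)=0\qquad(a,b\in R).
\]
Consequently, for all $a,b\in R$,
\[
2x\,\partial(a,b)\,x=V_x^2\partial(a,b)=\partial(x(2a)x,x(2b)x)=0.
\]

Let $J$ be the additive group generated by the values of $\partial$. It is a Jordan ideal by \eqref{E:def}, and $xJx=0$ whenever $x^2=0$. If $J\ne0$, then $J$ contains a nonzero ideal, and this ideal contains some $x\ne0$ with $x^2=0$. Then $xRxRx=0$, which contradicts semiprimeness. So $\partial=0$.

Finally, suppose that $R$ is prime and $ab=0$ with $a,b\ne0$. For a nonzero ideal $I$, the subset $bIa$ of $I$ is nonzero and consists of elements of square zero.
\end{proof}

The next lemma is well known.

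\begin{lemma}\label{L:sq}
If $\pi$ is an irreducible representation of a $C^*$-algebra $A$ of dimension greater than $1$, then $\pi(x)\ne0$ for some $x\in A$ with $x^2=0$.
\end{lemma}

\begin{proof}
Take orthonormal vectors $\xi,\eta$. Kadison's transitivity theorem gives $a\in A$ and a self-adjoint $b\in A$ with $\pi(a)\eta=\xi$, $\pi(b)\xi=\xi$ and $\pi(b)\eta=-\eta$. Then $x=b_+ab_-$ satisfies $x^2=0$ and $\pi(x)\eta=\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:cbij}]
(i) Every $C^*$-algebra is semiprime. Let $I$ be a nonzero ideal, not necessarily closed. Its closure is noncommutative, so by Lemma~\ref{L:sq} it contains some $x\ne0$ with $x^2=0$. The subset $xIx$ of $I$ consists of square-zero elements. It is nonzero because its closure contains $xx^*x$. So Theorem~\ref{T:bij} applies.

(ii) We make the example $\lambda\mapsto\lambda|\lambda|$ of \cite{HS} local. Taking a closure, we find a nonzero closed ideal $J=C_0(\Omega)$. Each $a\in A$ acts on $J$ as a multiplier $\hat a\in C_b(\Omega)$, and $a\mapsto(a+J,\hat a)$ is an injective $*$-homomorphism into $A/J\oplus C_b(\Omega)$. Choose $0\le g\in C_c(\Omega)$ with $g\ne0$, and put
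\[
\phi(a)=a+\bigl(\hat a|\hat a|^g-\hat a\bigr).
\]
The bracket, read as $0$ where $\hat a=0$, belongs to $C_c(\Omega)\subset J$. In the above coordinates $\phi$ is the map $(b,f)\mapsto(b,f|f|^g)$. As $C_b(\Omega)$ is commutative, $\phi$ preserves Jordan products and adjoints. The same formula with $-g/(1+g)$ in place of $g$ gives the inverse of $\phi$. Finally, $\phi(2g)\ne2\phi(g)$.
\end{proof}

From now on $R$ is an algebra over $k=\Z[1/2]$, and $\phi$ is a Jordan multiplicative map from $R$ into a Jordan ring. Put
\[
\Delta(r;v,w)=\phi(r+v+w)-\phi(r+v)-\phi(r+w)+\phi(r).
\]
By \eqref{E:two},
\begin{equation}\label{E:equi}
\phi(a)\cdot\Delta(r;v,w)=\Delta(a\circ r;a\circ v,a\circ w).
\end{equation}
Write $v\perp w$ if $\Delta(r;v,w)=0$ for \emph{all} $r\in R$. This relation is symmetric, and $0\perp w$ for every $w$. For subsets, $V\perp W$ means that $v\perp w$ for all $v\in V$ and $w\in W$. We put $V^\perp=\{w:V\perp w\}$. The map $\phi-\phi(0)$ is additive if and only if $R\perp R$.

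In \cite{GKT}, one additive relation is moved around by products of Jordan multiplications. That argument uses the fact that these products exhaust the linear maps of $M_n(F)$ \cite{GKT2}. No such fact is available to us. We keep the idea of moving relations, in part (ii) of the next lemma, and part (iii) supplies the relations to be moved.

\begin{lemma}\label{L:perp}
\begin{itemize}
\item[(i)] For every $V\subset R$, the set $V^\perp$ is an additive subgroup.
\item[(ii)] Let $R$ be unital, let $V$ be an additive subgroup, and let $m^2=0$. If $m\circ V\subset V$, then $m\circ V^\perp\subset V^\perp$.
\item[(iii)] Suppose that $x\circ v\perp x\circ w$ for each $x\in\{a,b,c\}$, and let $p=(a\circ b)\circ c$. Then $\Delta(p\circ r;p\circ v,p\circ w)=0$ for all $r\in R$.
\end{itemize}
\end{lemma}

Note that the hypothesis on $x$ in (iii) holds if $x\circ v=0$ or $x\circ w=0$.

\begin{proof}
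(i) We have $v\perp w$ exactly when $w$ is a period of the function $r\mapsto\phi(r+v)-\phi(r)$.

(ii) The operator $L:r\mapsto m\circ r$ satisfies $L^3=0$. Hence $1+L$ maps $R$ onto $R$ and $V$ onto $V$. Let $w\in V^\perp$. Applying \eqref{E:equi} with $a=1+m$, we get $w+m\circ w\in V^\perp$. Now use (i).

(iii) Let $\xi=\Delta(r;v,w)$, and let $\alpha,\beta,\gamma$ be the images of $a,b,c$ under $\phi$. By \eqref{E:equi}, $\alpha\xi=\beta\xi=\gamma\xi=0$. So every term of \eqref{E:jordan} after the first one vanishes. The first term is $\phi(p)\cdot\xi$, and \eqref{E:equi} finishes the proof.
\end{proof}

Let $\D\cong M_2(D)$ be a block of a unital $k$-algebra $R$. If $x\in\D$ and $e\in\D$ is a local unit for $x$, then $x/2=e(x/2)e\in\D$. So $D$ is a $k$-algebra, and we may identify $\D$ with $D\ot M_2(k)$. Besides the matrix units $e_{il}$ we use
\[
h=e_{11}-e_{22},\qquad j=e_{12}-e_{21}.
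\]
They satisfy $h\circ j=h\circ e_{12}=h\circ e_{21}=0$ and $(h+j)^2=0$.

\begin{lemma}\label{L:gen}
Let $I=R\D R$ be the ideal generated by $\D$, and let $W$ be an additive subgroup of $R$.
\begin{itemize}
\item[(i)] If $D\ot h\subset W$, and $m\circ W\subset W$ for all square-zero $m\in\D$, then $\D\subset W$.
\item[(ii)] Let $v\in D\ot e_{11}$. If $\D\subset W$, and $m\circ W\subset W$ for all square-zero $m\in I$ with $mv=vm=0$, then $I\subset W$.
\item[(iii)] If $D\ot h\subset W$, and $m\circ W\subset W$ for all square-zero $m\in I$, then $I\subset W$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $t$ be a local unit for $d\in D$. Then $W$ contains
\[
(t\ot(h+j))\circ(d\ot h)=d\ot1.
\]
Multiplying this by $t\ot e_{12}$ and by $t\ot e_{21}$, we see that $W$ contains $d\ot e_{12}$ and $d\ot e_{21}$. The matrices $1,h,e_{12},e_{21}$ form a basis of $M_2(k)$.

(ii) Let $x=d\ot e_{il}$, and let $t$ be a local unit for $d$. Then $x=yz$, where $y=t\ot e_{i2}$ and $z=d\ot e_{2l}$. Note that $yv=vz=0$. Let $e\in\D$ be a local unit for $y,z,v$. For $r,s\in R$ put
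\[
m=zr(1-e),\qquad n=(1-e)sy.
\]
These are square-zero elements of $I$ which annihilate $v$ on both sides. Hence $W$ contains
\[
m\circ2y=xr(1-e)\qquad\text{and}\qquad n\circ2z=(1-e)sx.
\]
Since $xre$ and $esx$ lie in $\D$, we conclude that $\D R+R\D\subset W$. In particular $2m\in W$, and so $nm+mn=n\circ2m\in W$. Here $mn\in\D$, while $nm=(1-e)sxr(1-e)$ differs from $sxr$ by an element of $\D R+R\D$. Thus $sxr\in W$.

(iii) Apply (i), and then (ii) with $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:block}]
Let $\D=D\ot M_2(k)$ be a block, and put $I_1=R\D R$.

\emph{Step 1: $D\ot h\perp\D$.} Let $v=d\ot h$ and $w=d'\ot e_{11}$, and let $t$ be a local unit for $d$ and $d'$. For a matrix polynomial $f=1+\sum_{i\ge1}z^if_i\in M_2(k[z])$ put
\[
\hat f=1+\sum_{i\ge1}t^i\ot f_i\in1+\D.
\]
The map $f\mapsto\hat f$ respects products and Jordan products. Moreover,
\[
\hat f\circ v=d\ot(f(1)\circ h),\qquad \hat f\circ w=d'\ot(f(1)\circ e_{11}).
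\]
With $u=z(2-z)$, define
\begin{gather*}
a=\begin{pmatrix}(1-z)(1+u)&2z(2-u^2)\\-2z&1-u^2\end{pmatrix},\qquad
b=\begin{pmatrix}1-z&0\\0&1\end{pmatrix},\\
g=\begin{pmatrix}1-u^2&u(2-u^2)\\-u&1-u^2\end{pmatrix}.
\end{gather*}
Since $(1-z)^2=1-u$, we have $a\circ b=g$. Also $\det g=1$, so $c=g^{-1}$ is a matrix polynomial. All four matrices equal $1$ at $z=0$, and
\[
a(1)=2j,\qquad b(1)=e_{22},\qquad g(1)=j,\qquad c(1)=-j.
\]
Therefore
\[
\hat a\circ v=\hat c\circ v=0,\qquad \hat b\circ w=0,\qquad(\hat a\circ\hat b)\circ\hat c=1.
\]
Lemma~\ref{L:perp}(iii) gives $v\perp w$. Interchanging the indices $1$ and $2$ only changes the sign of $h$, so we also have $v\perp d'\ot e_{22}$.

Next, $m=t\ot e_{12}$ satisfies $m^2=0$ and $m\circ v=0$. By Lemma~\ref{L:perp}(ii) with $V=\Z v$, we get $v\perp m\circ2w=d'\ot e_{12}$. In the same way $v\perp d'\ot e_{21}$. This completes Step 1. For later use we note that $\hat g$ is invertible, that $\hat g^{\pm1}\in1+\D$, and that $\hat g^{\pm1}\circ v=0$.

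\emph{Step 2: $I_1\perp I_1$.} By Step 1 and Lemma~\ref{L:perp}(ii), the group $\D^\perp$ satisfies the hypotheses of Lemma~\ref{L:gen}(i). So $\D\perp\D$.

Let $v\in D\ot e_{11}$. By Lemma~\ref{L:perp}(ii) with $V=\Z v$, the group $\{v\}^\perp$ satisfies the hypotheses of Lemma~\ref{L:gen}(ii). So $v\perp I_1$. By symmetry the same holds for $v\in D\ot e_{22}$, and therefore $D\ot h\subset I_1^\perp$. Since $I_1$ is an ideal, Lemmas~\ref{L:perp}(ii) and \ref{L:gen}(iii) give $I_1\subset I_1^\perp$.

\emph{Step 3: two blocks.} Let $\D'=D'\ot M_2(k)$ be another block, and put $I_2=R\D'R$ and $I_0=I_1\cap I_2$. We show that $I_1\perp I_2$.

By Step 2, $I_0\perp I_1$ and $I_0\perp I_2$. Thus, for $v\in I_1\cup I_2$, every element of $I_0$ is a period of $r\mapsto\phi(r+v)-\phi(r)$. It follows that for $v\in I_1$ and $w\in I_2$,
\begin{equation}\label{E:mod}
\Delta(r;v,w)\ \text{ depends only on the classes of $r,v,w$ modulo $I_0$.}
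\end{equation}

Take $v\in D\ot h$ and $w\in D'\ot h$. By Step 1 there are invertible elements $a,b$ of $R$ with
\[
a^{\pm1}\in1+I_1,\qquad b^{\pm1}\in1+I_2,\qquad a^{\pm1}\circ v=0,\qquad b^{\pm1}\circ w=0.
\]
Put $c=a^{-1}b^{-1}$ and $p=(a\circ b)\circ c$. Since $I_1I_2$ and $I_2I_1$ lie in $I_0$, the elements $a$ and $b$ commute modulo $I_0$, and
\[
p\equiv1,\qquad c\circ v\equiv a^{-1}\circ v=0\pmod{I_0}.
\]
As $c\circ w\in I_2$, we get $c\circ v\perp c\circ w$. So Lemma~\ref{L:perp}(iii) gives $\Delta(p\circ r;p\circ v,p\circ w)=0$ for all $r$. By \eqref{E:mod}, $v\perp w$.

Let $V=D\ot h+I_0$. We have shown that $D'\ot h\subset V^\perp$. For $m\in I_2$ we have $m\circ V\subset I_0\subset V$. Hence Lemmas~\ref{L:perp}(ii) and \ref{L:gen}(iii), applied to the block $\D'$, give $I_2\subset V^\perp$. In particular $D\ot h\subset I_2^\perp$. The same two lemmas, applied to $\D$, now give $I_1\subset I_2^\perp$.

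The ideal $I$ is the sum of the ideals generated by the individual blocks. So $I\perp I$ by Lemma~\ref{L:perp}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
If $\chi$ is a character of $A$, then $a\mapsto\chi(a)^2$ is Jordan multiplicative, vanishes at $0$, and is not additive.

For the converse, we first show that every $x\in A$ with $x^2=0$ lies in the closure of a block. This is a version of the familiar passage from a square-zero element to a cone over $M_2(\C)$. Let $x=u|x|$ be the polar decomposition in $A^{**}$. As $x^2=0$, the elements
\[
E_{11}=u^*u,\qquad E_{21}=u,\qquad E_{12}=u^*,\qquad E_{22}=uu^*
\]
are matrix units. Let $C=\{f(|x|):f\in C_c(0,\infty)\}$, and let $D$ be the linear span of $CAC$. Then $C\subset D\subset E_{11}A^{**}E_{11}$, and $D$ has local units taken from $C$. Also $uC\subset A$ and $Cu^*\subset A$. Therefore
\[
\D=\sum_{i,l=1}^2E_{i1}DE_{1l}
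\]
is a subalgebra of $A$ isomorphic to $M_2(D)$, and $\D A\D\subset\D$. So $\D$ is a block. It contains $uC$, and hence its closure contains $x$.

Now suppose that $A$ has no characters, and let $I$ be the ideal generated by the blocks. If $I\ne A$, then the closure of $I$ is a proper ideal, because $A$ is unital. So some irreducible representation vanishes on this closure, and hence on all square-zero elements. By Lemma~\ref{L:sq} it is one-dimensional, a contradiction. Thus $I=A$, and Theorem~\ref{T:block} applies.
\end{proof}

In the absence of a unit we use factorization. The next lemma is a Jordan version of Cohen's theorem; for results of this kind see \cite{AL}.

\begin{lemma}\label{L:fact}
Let $d$ be a positive element of a $C^*$-algebra $B$, and let $F$ be a finite subset of $\overline{dBd}$. Then there is a positive $\delta\in C^*(d)$ such that $F\subset\delta\circ B$ and $d\in\delta\,C^*(d)$.
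\end{lemma}

\begin{proof}
By the Cohen--Hewitt theorem, every element of an essential Banach module over a $C^*$-algebra is the product of an element of the algebra and an element of the module. Apply this to a finite direct sum of copies of $\overline{dBd}$, first as a left and then as a right $C^*(d)$-module. We obtain $c,c'\in C^*(d)$ with $F\subset cBc'$.

Put $\delta=(|c|+|c'|+d)^{1/2}$. In the commutative algebra $C^*(d)$, the elements $c$, $c'$ and $d$ are multiples of $\delta$. In particular $F\subset\delta B\delta$. For $y\in B$ the integral
\[
y_0=2\int_0^\infty\delta e^{-s\delta}\,y\,\delta e^{-s\delta}\,ds
\]
converges in norm, since $\|\delta e^{-s\delta}\|\le\min(\|\delta\|,1/s)$. The Jordan product of $\delta$ and the integrand is minus the derivative of the integrand. Hence $\delta\circ y_0=\delta y\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:stable}]
Write $A=B\ot M_2(\C)$, and let $A_0$ be the subspace of matrices whose two diagonal entries add up to $0$. The matrices $\sigma_1=e_{12}+e_{21}$, $\sigma_2=ij$ and $\sigma_3=h$ anticommute pairwise and have square $1$. For $\tau\in\{\sigma_1,\sigma_2\}$ and a positive $\delta\in B$, put
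\begin{equation}\label{E:abc}
a=c=\delta^{1/3}\ot\tau,\qquad b=2\delta^{1/3}\ot e_{22}.
\end{equation}
Then $p=(a\circ b)\circ c$ equals $\delta\ot1$.

We first prove that $A_0\perp B\ot e_{11}$. By Lemma~\ref{L:perp}(i) it suffices to consider $v=d\ot\sigma$, where $d\ge0$ and $\sigma$ is a scalar multiple of some $\sigma_l$. Choose $\tau\in\{\sigma_1,\sigma_2\}$ with $\tau\circ\sigma=0$. Let $w\in B\ot e_{11}$ and $r\in A$.

Suppose first that the entries of $r$ and $w$ lie in $\overline{dBd}$. Applying Lemma~\ref{L:fact} to these entries, we find $\delta\in C^*(d)$ and factorizations
\[
r=p\circ r_0,\qquad v=p\circ v_0,\qquad w=p\circ w_0,
\]
with $v_0\in C^*(d)\ot\sigma$ and $w_0\in B\ot e_{11}$. The elements \eqref{E:abc} satisfy $a\circ v_0=c\circ v_0=0$ and $b\circ w_0=0$. So $\Delta(r;v,w)=0$ by Lemma~\ref{L:perp}(iii).

In general, choose $q\ge0$ such that $\overline{qBq}$ contains $d$ and the entries of $r$ and $w$. Then
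\[
\Delta(r;v,w)=\Delta(r;(d+q)\ot\sigma,w)-\Delta(r+v;q\ot\sigma,w),
\]
and both terms vanish by the case just treated. This proves that $A_0\perp B\ot e_{11}$.

Conjugation by a scalar unitary matrix is an automorphism of $A$ which preserves $A_0$. Composing $\phi$ with these automorphisms, we get $A_0\perp B\ot\varepsilon$ for every rank-one projection $\varepsilon\in M_2(\C)$. Such projections span $M_2(\C)$, so $A_0\perp A$.

Finally, let $v\in B\ot e_{22}$, $w\in B\ot e_{11}$ and $r\in A$. Use Lemma~\ref{L:fact} to factor $r,v,w$ through some $p=\delta\ot1$ as above, now with $v_0\in B\ot e_{22}$ and $w_0\in B\ot e_{11}$. Take $\tau=\sigma_1$ in \eqref{E:abc}. Then $a\circ v_0=c\circ v_0$ has zero diagonal and so lies in $A_0$, while $b\circ w_0=0$. Lemma~\ref{L:perp}(iii) again gives $\Delta(r;v,w)=0$. Since
\[
A=A_0+B\ot e_{22}=A_0+B\ot e_{11},
\]
we conclude that $A\perp A$. A stable $C^*$-algebra $A$ is isomorphic to $M_2(A)$, so the last assertion follows.
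\end{proof}

It remains to construct the Banach algebra. The idea comes from the theory of Brauer groups: a holomorphic bundle of $3\times3$ matrix algebras with nontrivial Dixmier--Douady class should remain nonsplit over the meromorphic functions. We give a direct argument for one such bundle.

\begin{proof}[Proof of Proposition~\ref{P:banach}]
Let $Y_0=\{y\in SL_2(\C):\|y\|<2\}$, with the operator norm, and let $Y=Y_0\times Y_0$. The manifold $Y_0$ is closed in a convex domain, hence Stein. The polar decomposition gives a deformation retraction of $Y_0$ onto $SU(2)$. So $Y$ is a connected, simply connected Stein manifold with $H^2(Y,\Z)=0$. By the solution of the second Cousin problem, every effective divisor on $Y$ is the divisor of a holomorphic function.

Let $\omega=e^{2\pi i/3}$. Let $\sigma,\tau:Y\to Y$ multiply the first and the second coordinate, respectively, on the left by $\operatorname{diag}(\omega,\bar\omega)$. These maps commute and have order 3. Choose unitaries $U,V\in M_3(\C)$ with $U^3=V^3=1$ and $UV=\omega VU$. Let $A$ be the algebra of bounded holomorphic functions $f:Y\to M_3(\C)$ such that
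\[
f(\sigma y)=Uf(y)U^{-1},\qquad f(\tau y)=Vf(y)V^{-1}.
\]
With the supremum norm, $A$ is a unital Banach algebra.

Let $(\alpha_1,\alpha_2)$ and $(\beta_1,\beta_2)$ be the rows of the first coordinate of $y\in Y$. Let $(\alpha_1',\alpha_2')$ and $(\beta_1',\beta_2')$ be the rows of the second coordinate. Then $\alpha_iV$, $\beta_iV^{-1}$, $\alpha_i'U^{-1}$ and $\beta_i'U$ belong to $A$. Both coordinates have determinant $1$. So a character of $A$ would be nonzero at some $f=\alpha_iV$ and at some $g=\beta_l'U$. This is impossible, because $gf=\omega fg$.

We claim that $\det f$ does not vanish identically if $0\ne f\in A$. Suppose that it does. Replacing $f$ by its adjugate if necessary, we may assume that $f$ has rank one on a dense open set. Take a nonzero column of $f$, and divide it by a holomorphic function whose divisor is the greatest common divisor of its entries. This gives a holomorphic map $s:Y\to\C^3$ which spans the range of $f$ on a dense open set, and whose zero set has codimension at least 2.

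The vectors $s(\sigma y)$ and $Us(y)$ are proportional. Their ratio and its reciprocal are holomorphic outside an analytic set of codimension at least 2, so both extend to $Y$. The same holds for $s(\tau y)$ and $Vs(y)$. As $Y$ is simply connected, there are holomorphic functions $\lambda,\mu$ with
\[
s(\sigma y)=e^{\lambda(y)}Us(y),\qquad s(\tau y)=e^{\mu(y)}Vs(y).
\]
Computing $s(\sigma\tau y)$ in two ways, we find that
\[
\kappa(y)=\mu(\sigma y)-\mu(y)-\lambda(\tau y)+\lambda(y)
\]
satisfies $e^\kappa=\omega$. So $\kappa$ is a nonzero constant. But the sum of $\kappa$ over an orbit of the group generated by $\sigma$ and $\tau$ is zero. This contradiction proves the claim.

If $f,g\in A$ and $fg=-gf$, then $\det f\det g=-\det f\det g$, because the matrices have odd size. Since $Y$ is connected, one of the two determinants vanishes identically. By the claim, $f=0$ or $g=0$. The last assertion of the proposition follows at once.
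\end{proof}

\end{document}
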